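\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pic}{\operatorname{Pic}}
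\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Mumford models inside compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every projective Mumford model of an abelian variety has a finite \'etale cover that is a closed subscheme of the canonical compactified Jacobian of a one-parameter smoothing of a nodal curve. Conversely, the normalized closure of an abelian subvariety in a compactified Jacobian is a projective Mumford model. The cover cannot be avoided: the Alexeev--Nakamura model of a principally polarized abelian variety embeds in a compactified Jacobian if and only if its Voronoi cell is a zonotope.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\numberwithin{equation}{subsection}

\section{Introduction}

Fix a complete discretely valued field $K_0$, of any characteristic and residue characteristic. Let $K$ be the completion of its algebraic closure, with valuation ring $R$, residue field $k$, and value group $\QQ$. All curves and abelian varieties over $K$ are assumed to be defined over a finite extension of $K_0$, and all models of curves over its valuation ring.

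There are two classical ways to construct proper models of abelian varieties. Mumford's construction \cite{Mumford72, FaltingsChai90, Gubler10} applies to any abelian variety $A$, and takes as input a polytopal decomposition of the skeleton of $A^\an$. It produces, among others, the regular models of K\"unnemann \cite{Kunnemann98} and the limits of Alexeev and Nakamura \cite{AlexeevNakamura99}. The second construction applies only to Jacobians, but it is modular. Given a projective curve $\cX$ over $\Spec R$ that smooths a nodal curve $X$ of genus $g$, and a numerical polarization $\phi$ of degree $d$, it gives a model $\overline J_\cX(\phi)$ of $\Pic^d(\cX_K)$ whose special fiber parametrizes $\phi$-polystable rank 1 torsion free sheaves on $X$ \cite{OdaSeshadri79, Ishida78}. By a \emph{compactified Jacobian} we always mean such a model. In degree $g-1$ there is a distinguished choice of $\phi$, which gives the \emph{canonical compactified Jacobian} $\overline J^{\can}_\cX$ \cite{Alexeev04}.

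Christ, Payne and Shen proved that every compactified Jacobian is a Mumford model \cite{CPS}. The decompositions that occur are very special, since their cells are zonotopes attached to graphs. Our main theorem says that compactified Jacobians nevertheless contain all projective Mumford models, up to \'etale covers.

\begin{thm}\label{thm:main}
Every projective Mumford model of an abelian variety has a finite \'etale cover that is a closed subscheme of a canonical compactified Jacobian.

Conversely, the normalization of the closure of a translated abelian subvariety of $\Pic^d(\cX_K)$ in any compactified Jacobian $\overline J_\cX(\phi)$ is a projective Mumford model.
\end{thm}

\noindent The closed subscheme in the first statement is necessarily the closure of a translated abelian subvariety. The second statement follows quickly from \cite{CPS}. Together with the classical fact that $A$ embeds in a Jacobian, it realizes \emph{some} Mumford model of $A$ as a normalized closure, but gives no control over which one. The content of the theorem is that the model can be prescribed. This means finding a curve whose stability conditions cut out the walls of a given decomposition, and no further walls.

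The cover is explicit. Let $\cA$ be a Mumford model of $A$, and let $r$ be the dimension of the skeleton. Replacing the period lattice $\Lambda$ by $n\Lambda$ gives an \'etale Galois cover $\cA_n \to \cA$ with group $(\ZZ/n)^r$. To keep the generic fiber fixed, one can instead take the normalization $\cA^{(n)}$ of $\cA$ in the multiplication map $[n]\colon A \to A$.

\begin{thm}\label{thm:large}
Let $\cA$ be a projective Mumford model. For all sufficiently large $n$, each of $\cA_n$ and $\cA^{(n)}$ has a closed immersion into a canonical compactified Jacobian.
\end{thm}

\noindent This describes the special fiber of an arbitrary projective Mumford model in terms of sheaves on a curve. Recall that the \emph{type} of a rank 1 torsion free sheaf consists of its multidegree and the set of nodes where it is not locally free.

\begin{cor}\label{cor:modular}
For large $n$, the special fiber of $\cA_n$ is a closed subscheme of the moduli space of semistable rank 1 torsion free sheaves of degree $g-1$ on a nodal curve of genus $g$. Its semiabelian orbits are exactly the nonempty loci on which the type of the polystable sheaf is constant.
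\end{cor}

\begin{cor}\label{cor:tropical}
Every regular periodic decomposition of $\RR^r$ into rational polytopes is an affine slice of the Voronoi decomposition of the lattice of integer flows on a metric graph. In particular, this holds for the Voronoi decomposition of every rational positive definite quadratic form.
\end{cor}

We also give a combinatorial criterion for $\cA$ itself to have a finite morphism to a compactified Jacobian (Theorem~\ref{thm:criterion}). It takes a simple form for the limits of principally polarized abelian varieties. A principal polarization induces a quadratic form $Q$ on $\Lambda$, and the \emph{Alexeev--Nakamura model} is the Mumford model given by the Voronoi decomposition of $(\Lambda,Q)$.

\begin{thm}\label{thm:voronoi}
Let $\cA$ be the Alexeev--Nakamura model of a principally polarized abelian variety. The following are equivalent:
\begin{enumerate}
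\item $\cA$ is a closed subscheme of a canonical compactified Jacobian,
\item $\cA$ has a finite morphism to some compactified Jacobian $\overline J_\cX(\phi)$,
\item the Voronoi cell of $(\Lambda, Q)$ is a zonotope.
\end{enumerate}
\end{thm}

\noindent Condition (3) says that $Q$ lies in a matroidal cone in the sense of \cite{MeloViviani12}. It always holds for $r \leq 3$. It fails for the root lattice $D_4$, whose Voronoi cell is the 24-cell. Hence the cover in Theorem~\ref{thm:main} is necessary, already for principally polarized abelian fourfolds.

The proof has two steps. Oda and Seshadri attach a Namikawa decomposition to any rational subspace $W \subset \RR^I$, and compactified Jacobians correspond to the case where $W$ is the cycle space of a graph. We first show that any regular decomposition is a slice of a Namikawa decomposition, with $W$ arbitrary. We then remove the distinction between arbitrary subspaces and cycle spaces. For this we cut out a curve in a degeneration of the dual abelian variety, given by a second, generic Namikawa decomposition of $W$. We make no attempt to bound the genus of this curve.

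\begin{rmk}
The closest earlier result that we know is due to Alexeev, Birkenhake and Hulek \cite[\S4]{ABH02}. For a nodal curve with an involution, they construct one particular limit of Prym varieties, with the induced polarization, and finite morphisms from it to the compactified Jacobian. Engel, de Gaay Fortman and Schreieder \cite{EGFS25} use complete intersection curves over degenerations attached to regular matroids, whose dual graphs arise from a 1-skeleton by multiplying edges. They obtain quadratic splittings of regular matroids in cographic ones. We use the same geometric idea in \S\ref{sec:curves}, for subspaces that need not be unimodular, and show that it controls the decompositions and the scheme structure. The graphs that appear there are related to the Kirchhoff graphs of Fehribach \cite{Fehribach09}.
\end{rmk}

In \S\ref{sec:models} we recall Mumford models and give a criterion for closed immersions between them. In \S\ref{sec:namikawa} we discuss Namikawa decompositions. The two steps above are carried out in \S\ref{sec:slices} and \S\ref{sec:curves}. We combine them in \S\ref{sec:embeddings} to prove Theorem~\ref{thm:criterion}, and deduce the results stated above.

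\section{Mumford models and their morphisms}\label{sec:models}

We refer to \cite{BoschLutkebohmert91}, \cite[\S4]{Gubler10} and \cite[\S3]{FRSS18} for the facts recalled in \S\S\ref{sec:uniformization}--\ref{sec:charts}.

\subsection{Uniformization}\label{sec:uniformization}

An abelian variety $A$ over $K$ has a uniformization $A^\an = E^\an/\Lambda$, where
\[
1 \to T \to E \to B \to 1
\]
is an extension of an abelian variety with good reduction by a torus. Let $\cB$ be the abelian scheme extending $B$, which we call the \emph{abelian part}. Let $M$ be the character lattice of $T$ and $N$ its dual. Then $E$ is the relative spectrum over $B$ of $\bigoplus_{m \in M} \cE_m$, for algebraically trivial line bundles $\cE_m$ on $\cB$. The map $\trop\colon E^\an \to N_\RR$ takes $E(K)$ onto $N_\QQ$, and identifies $\Lambda$ with a lattice in $N_\QQ$. The dual abelian variety has character lattice $\Lambda$, period lattice $M$, and abelian part $\cB^\vee$, functorially in $A$.

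A morphism $f \colon A_1 \to A_2$ is a homomorphism followed by a translation. It lifts to $E_1 \to E_2$, and so induces a morphism $\cB_1 \to \cB_2$ and a rational affine map
\[
F \colon N_{1,\RR} \to N_{2,\RR}.
\]
The linear part $\iota$ of $F$ is the transpose of the map $M_2 \to M_1$, and takes $\Lambda_1$ into $\Lambda_2$. If $f$ is finite then, by Poincar\'e reducibility, $\iota$ is injective and $\cB_1 \to \cB_2$ is finite.

An ample line bundle on $A$ induces a positive definite bilinear form on $N_\QQ$. We call the positive rational multiples of such forms \emph{polarization forms}, and write $Q(u) = Q(u,u)$. Polarization forms pull back under finite morphisms and correspond under isogenies. In particular, if we use a polarization form $Q$ to identify $M_\QQ$ with $N_\QQ$, then $Q$ is also a polarization form for the dual abelian variety.

\subsection{Projective models}\label{sec:charts}

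By a \emph{decomposition} we mean a locally finite complex of rational polytopes that covers a vector space. We write $P^\circ$ for the relative interior of a cell $P$.

Let $\Delta$ be a $\Lambda$-periodic decomposition of $N_\RR$. For $P \in \Delta$, the domain $\trop^{-1}(P)$ has a formal model $\fU_P$. It is the formal completion of the relative spectrum over $\cB$ of
\begin{equation}\label{eq:chart}
\bigoplus_{m \in M} \Big\{ t \in K : \val(t) + \min_P m \geq 0 \Big\} \otimes_R \cE_m.
\end{equation}
These glue to a formal model $\fE_\Delta$ of $E^\an$. The \emph{Mumford model} is the quotient $\fE_\Delta/\Lambda$, and the quotient map is \'etale. We use the following standard properties.

The model is normal, and its special fiber is reduced. The semiabelian reduction of $A$ acts on the special fiber of $\fE_\Delta$, with one orbit $O_P$ of codimension $\dim P$ for each cell $P$. A point of $E^\an$ reduces into $O_P$ if and only if its tropicalization is in $P^\circ$, so the model determines $\Delta$. For a vertex $v$, the closure of $O_v$ is a toric bundle over $\cB_k$ whose fan is the star of $v$. Along the orbit of an edge of lattice length $\ell$, the model is smooth over $\Spec R[x,y]/(xy - \varpi)$, where $\val(\varpi) = \ell$.

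\begin{defn}
Let $Q$ be a positive definite rational form. We say that $\Delta$ is \emph{regular} with respect to $Q$ if its maximal cells are the domains of linearity of a convex, piecewise rational affine function $\psi$ such that $\psi - \frac12 Q$ is $\Lambda$-periodic.
\end{defn}

\noindent It is equivalent to ask that $\psi - \frac12 Q$ be periodic up to a linear function.

The Mumford model is projective if and only if $\Delta$ is regular with respect to some polarization form. This is the usual ampleness criterion, cf.\ \cite[\S4]{Gubler10}. To recover $\psi$ from an ample line bundle on the model, recall that its pullback to $E^\an$ comes from a line bundle on $\cB$, and take the logarithm of the ratio of the two model metrics along $N_\RR$. On each cell this is $\log |h|$ for a unit $h$. It is affine there, because $\log|h|$ and $\log|h^{-1}|$ are both convex. Its bend along a wall is the degree of the line bundle on an invariant curve, and so is positive.

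Projective Mumford models and morphisms between them are algebraizable \cite[Chapter~I, \S10]{FujiwaraKato18}, and we regard them as schemes over $\Spec R$. Each such model is defined over the valuation ring of a finite extension of $K_0$, since Mumford's construction can be carried out there.

\subsection{Finite morphisms and closed immersions}

If $F$ is an injective rational affine map and $\Delta$ is a decomposition of its target, then the nonempty preimages of cells form a decomposition $F^{-1}\Delta$, which we call a \emph{slice} of $\Delta$. For each cell $\tau$ of the slice, $F(\tau^\circ)$ lies in a single $P^\circ$, and then $\tau = F^{-1}(P)$.

\begin{prop}\label{prop:morphisms}
Let $f \colon A_1 \to A_2$ be a finite morphism, and let $\cA_i$ be the Mumford model of $A_i$ given by $\Delta_i$. Assume that $\cA_2$ is projective. Then $f$ extends to a finite morphism $\cA_1 \to \cA_2$ if and only if $\Delta_1 = F^{-1}\Delta_2$. In this case $\cA_1$ is projective, and is the normalization of $\cA_2$ in $A_1$.

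The extension is a closed immersion, and takes distinct orbits into distinct orbits, if in addition:
\begin{enumerate}[label=(\alph*)]
\item $\cB_1 \to \cB_2$ is a closed immersion;
\item for each maximal cell $\sigma \in \Delta_1$ there is $P \in \Delta_2$ with $F^{-1}(P) = \sigma$, such that every $m \in M_1$ lifts to some $\widetilde m \in M_2$ with $\min_P \widetilde m = \min_{F(\sigma)} \widetilde m$;
\item if $P \in \Delta_2$ and $\lambda \in \Lambda_2$ are such that both $P^\circ$ and $P^\circ + \lambda$ meet the image of $F$, then $\lambda \in \iota(\Lambda_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\Delta_1 = F^{-1}\Delta_2$. By \eqref{eq:chart}, the lift of $f$ extends to morphisms $\fU_{F^{-1}(P)} \to \fU_P$, which are affine because $\cB_1 \to \cB_2$ is finite. They glue to an equivariant morphism $\widetilde f \colon \fE_{\Delta_1} \to \fE_{\Delta_2}$. By the description of the reduction map, the preimage of $\fU_P$ is exactly $\fU_{F^{-1}(P)}$. So $\widetilde f$ is affine, and hence finite on each component of the special fiber, since these are proper. The induced morphism $\cA_1 \to \cA_2$ is therefore finite. It follows that $\cA_1$ is projective and, being normal, is the normalization of $\cA_2$ in $A_1$. Conversely, any Mumford model of $A_1$ that is finite over $\cA_2$ is this normalization, and so has the same decomposition.

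Now assume (a)--(c). By (a) and (b), the summand of \eqref{eq:chart} indexed by $\widetilde m$ for $P$ surjects onto the summand indexed by $m$ for $\sigma$. So $\widetilde f^{-1}(\fU_P) = \fU_\sigma \to \fU_P$ is a closed immersion. The $\fU_\sigma$ cover $\fE_{\Delta_1}$, so $\widetilde f$ is injective and unramified, and $\cA_1 \to \cA_2$ is unramified along the special fiber.

Let $p$ and $p'$ be $k$-points with $\widetilde f(p) = \lambda \cdot \widetilde f(p')$ for some $\lambda \in \Lambda_2$. If $\widetilde f(p')$ lies in $O_P$, then both $P^\circ$ and $P^\circ + \lambda$ meet the image of $F$. By (c), $\lambda = \iota(\lambda_1)$ for some $\lambda_1 \in \Lambda_1$, and so $p = \lambda_1 \cdot p'$. Thus the morphism of special fibers is finite, unramified, and injective on $k$-points. It is therefore a closed immersion, and so is $\cA_1 \to \cA_2$, by Nakayama's lemma. Finally, if two open cells of $\Delta_1$ map into $P^\circ$ and $P^\circ + \lambda$, then they are congruent modulo $\Lambda_1$, again by (c). This gives the statement on orbits.
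\end{proof}

\section{Namikawa decompositions}\label{sec:namikawa}

We recall a case of the construction in \cite[\S1]{OdaSeshadri79}, in the language of Legendre duality.

\subsection{Projections of cubes}

A \emph{Namikawa datum} consists of a finite set $I$, a rational subspace $W \subset \RR^I$, lengths $\ell \in \QQ_{>0}^I$, and a vector $b \in \QQ^I$. Put $W_\ZZ = W \cap \ZZ^I$. The datum is \emph{primitive} if each coordinate maps $W_\ZZ$ onto $\ZZ$. We give $\RR^I$ the inner product
\[
\langle x, y\rangle = \sum_{e \in I} \ell_e x_e y_e,
\]
and write $\pi \colon \RR^I \to W$ for the orthogonal projection.

Let $\eta \colon \RR \to \RR$ be the piecewise affine function that interpolates the values of $t(t+1)/2$ at the integers. It is convex, and its subdifferential at $t$ is
\[
D(t) = \begin{cases} [t,t+1] & \text{if } t \in \ZZ, \\ \{\lceil t \rceil\} & \text{otherwise.} \end{cases}
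\]
For $j \in W + b$ we define a cube and its projection,
\[
D(j) = \prod_{e \in I} D(j_e) \quad \text{and} \quad P(j) = \pi(D(j)).
\]
Then $P(j)$ is the subdifferential at $j$ of the convex function $\sum_e \ell_e \eta(j_e)$ on $W+b$. By Legendre duality, the zonotopes $P(j)$ form a decomposition of $W$. It is dual to the arrangement of hyperplanes $\{j_e \in \ZZ\}$ in $W + b$, and is regular with respect to $\langle \cdot , \cdot \rangle$. It is $W_\ZZ$-periodic, since $P(j+w) = P(j) + w$ for $w \in W_\ZZ$.

\begin{defn}
The \emph{Namikawa decomposition} of the datum is
\[
\cN(W,\ell,b) = \{P(j) : j \in W + b\}.
\]
\end{defn}

\noindent It does not change when $\ell$ is rescaled, and adding $z \in \ZZ^I$ to $b$ translates it by $\pi(z)$. The following is a standard argument for monotone networks, cf.\ \cite{Minty60}.

\begin{lma}\label{lma:monotone}
Let $j, j' \in W + b$ and $x \in D(j)$. Then $\pi(x) \in P(j')$ if and only if $x \in D(j')$. In particular, $P(j) \subset P(j')$ if and only if $D(j) \subset D(j')$.
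\end{lma}

\begin{proof}
Suppose $\pi(x) = \pi(x')$ with $x' \in D(j')$. Since $j - j' \in W$, we have
\[
\sum_e \ell_e (x_e - x'_e)(j_e - j'_e) = 0.
\]
Every term is nonnegative, because $\eta$ is convex. So for each $e$, either $x_e = x'_e$ or $j_e = j'_e$. In both cases $x_e \in D(j'_e)$. The converse is clear.
\end{proof}

\begin{rmk}\label{rmk:unimodular}
We call $W$ \emph{unimodular} if the vertices of the arrangement $\{j_e \in \ZZ\}$ in $W$ are exactly the points of $W_\ZZ$. At these points, $\sum_e \ell_e\eta(j_e)$ differs from $\frac12\langle j,j\rangle$ by a linear function. So in this case $\cN(W,\ell,0)$ is a rational translate of the Voronoi decomposition of $W_\ZZ$. The cycle space of a graph is unimodular.
\end{rmk}

\subsection{Compactified Jacobians}\label{sec:jacobians}

Let $\cX$ be a one-parameter smoothing of a nodal curve $X$. Let $G$ be the dual graph, with an orientation, and let $\ell_e$ be the thickness of the node $e$. For the Jacobian of $\cX_K$, the space $N_\RR$ is $H_1(G,\RR) \subset \RR^{E(G)}$. Both the period lattice and the character lattice are $H_1(G,\ZZ)$, the latter acting through $\langle \cdot,\cdot\rangle$, and $\langle \cdot,\cdot\rangle$ is the form of the principal polarization \cite{BakerRabinoff15}. The special fiber of the abelian part is the Jacobian of the normalization $X^\nu$. We identify $\Pic^d(\cX_K)$ with the Jacobian using a base point that reduces to a smooth point on a component $X_{v_0}$.

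The walls in the space of numerical polarizations are rational, so we may assume that $\phi$ is rational. Let $\mathbf{1} \in \RR^{E(G)}$ be the sum of all edges.

\begin{thm}[{\cite[\S5.2 and Theorem~6.2]{CPS}}]\label{thm:CPS}
Choose $b \in \QQ^{E(G)}$ such that $\partial(b + \frac12\mathbf{1}) = \phi - d v_0$. Then $\overline J_\cX(\phi)$ is the Mumford model given by $\cN(H_1(G,\RR),\ell,b)$. Its orbits correspond to the $\phi$-polystable types.
\end{thm}

\noindent To compare notation, the cells in \cite{CPS} are the projections of those lattice cubes whose dual open cube meets $H_1(G,\RR) + b + \frac12\mathbf{1}$. The open cube dual to $D(j)$ is the one that contains $j + \frac12 \mathbf{1}$.

The canonical compactified Jacobian has degree $g-1$, and $\phi_v$ is $g(X_v^\nu) - 1$ plus half the valence of $v$. So $\phi - \frac12\partial \mathbf 1$ is integral, and $b$ may be chosen in $\ZZ^{E(G)}$. Any chain with integral boundary lies in $\ZZ^{E(G)} + H_1(G,\RR)$. Moreover, rational translates of a decomposition give isomorphic models. We obtain the following.

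\begin{cor}\label{cor:canonical}
If $b \in \QQ^{E(G)}$ has integral boundary, then the Mumford model given by $\cN(H_1(G,\RR),\ell,b)$ is isomorphic to $\overline J_\cX^{\can}$.
\end{cor}

\subsection{Presentations}

Let $V = \Lambda \otimes \RR$, let $Q$ be a positive definite rational form on $V$, and let $\Delta$ be a $\Lambda$-periodic decomposition.

\begin{defn}
A \emph{presentation} of $(\Delta,\Lambda,Q)$ is a primitive Namikawa datum together with a rational affine map $F \colon V \to W$, with linear part $\iota$, such that
\[
\langle \iota u, \iota u \rangle = Q(u), \qquad \iota(\Lambda) \subset W_\ZZ, \qquad \Delta = F^{-1}\cN(W,\ell,b).
\]
It is \emph{faithful} if, whenever $P$ is a cell and $w \in W_\ZZ$ is such that both $P^\circ$ and $P^\circ + w$ meet $F(V)$, we have $w \in \iota(\Lambda)$.
\end{defn}

\section{Regular decompositions as slices}\label{sec:slices}

In this section we prove the following statement of convex geometry.

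\begin{thm}\label{thm:slices}
Let $\Delta$ be a $\Lambda$-periodic decomposition that is regular with respect to $Q$. Then $(\Delta, n\Lambda, Q)$ has a faithful presentation for all sufficiently large $n$.
\end{thm}

We may assume $r = \dim V \geq 1$. We will attach a vector $j(\sigma)$ to each maximal cell $\sigma$ and a vector $x(u)$ to each point $u \in V$, so that $u \in \sigma$ exactly when $x(u) \in D(j(\sigma))$. The main point is to arrange that $\pi(x(u))$ is an affine function of $u$. There will be two kinds of coordinates. The first kind records the position of $\sigma$ coarsely, by rounding. The second kind records the class of $\sigma$ modulo $n\Lambda$, and cancels the rounding error.

\subsection{Rounding}

Write $\|y\|$ for the distance from $y \in \RR$ to the nearest integer, and $\{y\}$ for the fractional part. Note that $\int_0^1 \lfloor y + s\rfloor\, ds = y$.

\begin{lma}\label{lma:rounding}
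There are functions $g_1$ and $g_2$ on $\RR$ such that
\[
\int_0^1 \lfloor y + s + \tfrac12 \rfloor \lfloor z + s \rfloor \, ds = yz + \tfrac12 \|y - z\|^2 + g_1(y) + g_2(z).
\]
\end{lma}

\begin{proof}
Let $B_1(t) = \{t\} - \frac12$. The two factors are
\[
y + s - B_1(y+s+\tfrac12) \quad \text{and} \quad z + s - \tfrac12 - B_1(z+s).
\]
Since $B_1$ has mean zero, the only terms of the integral that involve both $y$ and $z$ are $yz$ and
\[
\int_0^1 B_1(y+s+\tfrac12)B_1(z+s)\,ds = \tfrac12\big(\{y - z + \tfrac12\} - \tfrac12\big)^2 - \tfrac1{24} = \tfrac12\|y-z\|^2 - \tfrac1{24}. \qedhere
\]
\end{proof}

Let $\psi = \frac12 Q + p$ be a convex function defining $\Delta$, with $p$ periodic. For a maximal cell $\sigma$, the difference between $\psi$ and the affine function that agrees with it on $\sigma$ has the form
\begin{equation}\label{eq:slack}
S(u,\sigma) = \tfrac12 Q(u - m_\sigma) + p(u) + p_\sigma,
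\end{equation}
with $m_\sigma \in \Lambda \otimes \QQ$ and $p_\sigma \in \QQ$. Thus $S(u,\sigma) \geq 0$, with equality if and only if $u \in \sigma$. For $\lambda \in \Lambda$ we have $m_{\sigma + \lambda} = m_\sigma + \lambda$ and $p_{\sigma+\lambda} = p_\sigma$. In particular, there is a constant $C$ such that $|p(u) + p_\sigma| \leq C$ for all $u$ and $\sigma$.

We write $Q$ as a finite sum
\[
Q(u) = \sum_i q_i\, a_i(u)^2,
\]
where the $q_i$ are positive rational numbers, the $a_i \colon \Lambda \to \ZZ$ are surjective linear forms, and $a_1, \dots, a_r$ is a basis of the dual lattice. To do so, subtract a small rational multiple of $a_1^2 + \dots + a_r^2$ from $Q$ and diagonalize the remainder over $\QQ$. For an integer $n \geq 2$, put $\alpha_i = a_i/n$ and
\begin{equation}\label{eq:rho}
\rho(u,\sigma) = \frac{n^2}{2} \sum_i q_i \|\alpha_i(u - m_\sigma)\|^2 + p(u) + p_\sigma.
\end{equation}
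This function is bounded, and depends only on the class of $\sigma$ modulo $n\Lambda$.

\begin{lma}\label{lma:rho}
For all sufficiently large $n$, the following hold.
\begin{enumerate}
\item If $u \in \sigma$, then $|\alpha_i(u - m_\sigma)| < \frac14$ for all $i$.
\item We have $\rho(u,\sigma) \geq 0$, with equality if and only if $u \in \sigma + n\Lambda$.
\end{enumerate}
\end{lma}

\begin{proof}
Choose $c > 0$ such that $\frac12 q_i c^2 > C$ for all $i$. Choose $c' \geq c$ such that, for $y \in V$, the bounds $|a_i(y)| < c$ for $i \leq r$ imply $|a_i(y)| < c'$ for all $i$. Let $n > 4c'$.

If $u \in \sigma$ then $\frac12 Q(u - m_\sigma) \leq C$, by \eqref{eq:slack}. So $|a_i(u - m_\sigma)| < c$ for all $i$. This proves (1), and shows that $\rho(u,\sigma) = S(u,\sigma) = 0$. Hence $\rho(\cdot,\sigma)$ vanishes on $\sigma + n\Lambda$.

Conversely, suppose $\rho(u,\sigma) \leq 0$. Then each $a_i(u - m_\sigma)$ is at distance less than $c$ from $n\ZZ$. Since $a_1, \dots, a_r$ is a basis, there is $\lambda \in \Lambda$ such that $y = u - m_\sigma - n\lambda$ satisfies $|a_i(y)| < c$ for $i \leq r$. Then $|\alpha_i(y)| < \frac14$ for all $i$, and so $\|\alpha_i(u - m_\sigma)\| = |\alpha_i(y)|$. Therefore
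\[
\rho(u,\sigma) = S(u,\sigma + n\lambda) \geq 0.
\]
It follows that $\rho(u,\sigma) = 0$ and $u \in \sigma + n\lambda$.
\end{proof}

\subsection{Construction of the presentation}

Fix $n$ as in Lemma~\ref{lma:rho}. Let $h$ be a common denominator of all the numbers $\alpha_i(m_\sigma)$. Let $\Sigma$ be the finite set of classes $[\sigma]$ of maximal cells modulo $n\Lambda$, and put
\[
I = \{ (i,t) : t = 0, \dots, h-1\} \sqcup \Sigma.
\]
Choose a rational number $\ell_0 > 2\sup \rho$. We define $\ell$, $j(\sigma)$, $x(u)$, and a linear map $\iota \colon V \to \RR^I$ as follows. In the coordinate $(i,t)$ we set
\begin{align*}
\ell_{i,t} &= \frac{n^2 q_i}{h}, & j(\sigma)_{i,t} &= \Big\lfloor \alpha_i(m_\sigma) + \frac th \Big\rfloor, \\
\iota(u)_{i,t} &= \alpha_i(u), & x(u)_{i,t} &= h\int_{t/h}^{(t+1)/h} \lfloor \alpha_i(u) + s + \tfrac12 \rfloor \, ds.
\end{align*}
In the coordinate $e \in \Sigma$ we set
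\[
\ell_e = \ell_0, \qquad \iota(u)_e = 0, \qquad
j(\sigma)_e = \begin{cases} \frac12 & \text{if } e = [\sigma], \\ 0 & \text{otherwise,}\end{cases}
\qquad x(u)_e = 1 - \frac{2\rho(u,e)}{\ell_0}.
\]
Note that $0 < x(u)_e \leq 1$. By the choice of $h$, we have $\lfloor \alpha_i(m_\sigma) + s\rfloor = j(\sigma)_{i,t}$ for $t/h \leq s < (t+1)/h$. In particular,
\begin{equation}\label{eq:means}
\frac1h \sum_t j(\sigma)_{i,t} = \alpha_i(m_\sigma) \quad \text{and} \quad \frac1h \sum_t x(u)_{i,t} = \alpha_i(u) + \frac12.
\end{equation}

\begin{lma}\label{lma:incidence}
We have $x(u) \in D(j(\sigma))$ if and only if $u \in \sigma$.
\end{lma}

\begin{proof}
Suppose $u \in \sigma$. By Lemma~\ref{lma:rho}(1), the difference
\[
\lfloor \alpha_i(u) + s + \tfrac12\rfloor - \lfloor \alpha_i(m_\sigma) + s\rfloor
\]
is $0$ or $1$ for every $s$. Hence $x(u)_{i,t} \in D(j(\sigma)_{i,t})$. For $e = [\sigma]$ we have $x(u)_e = 1$, and $D(\frac12) = \{1\}$. For the other $e \in \Sigma$ we have $x(u)_e \in [0,1] = D(0)$.

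Suppose $x(u) \in D(j(\sigma))$. The coordinate $[\sigma]$ gives $\rho(u,\sigma) = 0$, so $u \in \sigma + n\lambda$ for some $\lambda \in \Lambda$. Then $|\alpha_i(u - m_\sigma) - a_i(\lambda)| < \frac14$. On the other hand, averaging the coordinates $(i,t)$ and using \eqref{eq:means} gives $|\alpha_i(u - m_\sigma)| \leq \frac12$. So the integers $a_i(\lambda)$ all vanish, and $\lambda = 0$.
\end{proof}

Let $W \subset \RR^I$ be the span of all differences $j(\sigma) - j(\sigma')$, and let $b$ be any one of the $j(\sigma)$. Since $j(\sigma + n\lambda) = j(\sigma) + \iota(n\lambda)$, we have $\iota(n\Lambda) \subset W_\ZZ$. By the choice of lengths, $\langle \iota u, \iota u\rangle = Q(u)$.

The datum is primitive. Indeed, the coordinate $(i,t)$ maps $\iota(n\Lambda)$ onto $\ZZ$. Given $\sigma$, there is $\sigma'$ with $[\sigma'] \neq [\sigma]$, because $n \geq 2$. The coordinate $[\sigma]$ then takes the value $1$ on $2j(\sigma) - 2j(\sigma') \in W_\ZZ$.

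\begin{lma}\label{lma:affine}
The map $F(u) = \pi(x(u))$ is rational affine, with linear part $\iota$.
\end{lma}

\begin{proof}
By \eqref{eq:means}, $\langle \iota(u), j(\sigma)\rangle = Q(u,m_\sigma)$. We also have
\[
\langle x(u), j(\sigma)\rangle = n^2\sum_i q_i \int_0^1 \lfloor \alpha_i(u) + s + \tfrac12\rfloor \lfloor \alpha_i(m_\sigma) + s\rfloor\, ds + \frac{\ell_0}{2} - \rho(u,\sigma).
\]
Apply Lemma~\ref{lma:rounding} to each integral. The product terms add up to $Q(u,m_\sigma)$, and the terms $\|\alpha_i(u - m_\sigma)\|^2$ cancel against those in \eqref{eq:rho}. So $\langle x(u) - \iota(u), j(\sigma)\rangle$ is the sum of a function of $u$ and a function of $\sigma$. Therefore
\[
\langle x(u) - \iota(u),\, j(\sigma) - j(\sigma')\rangle
\]
is independent of $u$. These differences span $W$, so $\pi(x(u)) - \iota(u)$ is constant. The constant is $\pi(x(0))$, which is rational.
\end{proof}

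\begin{proof}[Proof of Theorem~\ref{thm:slices}]
Every $u \in V$ lies in a maximal cell, so $x(u)$ lies in some $D(j(\sigma))$. Lemma~\ref{lma:monotone} then shows that, for all $j \in W + b$,
\begin{equation}\label{eq:test}
F(u) \in P(j) \quad \text{if and only if} \quad x(u) \in D(j).
\end{equation}
By Lemma~\ref{lma:incidence}, $F^{-1}(P(j(\sigma))) = \sigma$. Thus the slice $F^{-1}\cN(W,\ell,b)$ contains every maximal cell of $\Delta$, and hence equals $\Delta$. This gives a presentation of $(\Delta,n\Lambda,Q)$.

It remains to show that it is faithful. Suppose $F(u) \in P(j)^\circ$. We claim that, for $e \in \Sigma$,
\begin{equation}\label{eq:classes}
j_e \notin \ZZ \quad \text{if and only if} \quad \text{some cell in the class $e$ contains $u$.}
\end{equation}
If no such cell contains $u$, then $0 < x(u)_e < 1$, and so $j_e = 0$ by \eqref{eq:test}. If $u \in \sigma$ and $e = [\sigma]$, then $P(j) \subset P(j(\sigma))$. By Lemma~\ref{lma:monotone}, $D(j_e) \subset \{1\}$, so $j_e \notin \ZZ$. This proves the claim.

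Suppose also that $F(u') \in P(j+w)^\circ$, with $w \in W_\ZZ$. By \eqref{eq:classes}, the maximal cells containing $u$ and those containing $u'$ have the same classes in $\Sigma$. After changing $u'$ by an element of $n\Lambda$, and $w$ by its image under $\iota$, we may assume that $u$ and $u'$ lie in a common maximal cell $\sigma$. Let $\sigma'$ be any maximal cell containing $u$, and choose $\lambda \in \Lambda$ with $u' \in \sigma' + n\lambda$. By Lemma~\ref{lma:rho}(1),
\[
|\alpha_i(m_{\sigma'} - m_\sigma)| < \tfrac12 \quad \text{and} \quad |\alpha_i(m_{\sigma'} - m_\sigma) + a_i(\lambda)| < \tfrac12
\]
for all $i$, so $\lambda = 0$. By symmetry, $u$ and $u'$ lie in the same maximal cells, and hence in the same open cell of $\Delta$. Then $F(u)$ and $F(u')$ lie in the same open cell of $\cN(W,\ell,b)$. So $P(j) = P(j) + w$, and $w = 0$.
\end{proof}

\section{Curves in the dual abelian variety}\label{sec:curves}

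We now pass from arbitrary subspaces to cycle spaces of graphs.

\begin{thm}\label{thm:curves}
Let $(I,W,\ell,b)$ be a primitive Namikawa datum. Let $Z$ be an abelian variety with $N_\RR = W$ and period lattice $W_\ZZ$, for which $\langle\cdot,\cdot\rangle$ is a polarization form. Then the Mumford model $\cZ$ given by $\cN(W,\ell,b)$ has a closed immersion into a canonical compactified Jacobian, which takes distinct orbits into distinct orbits.
\end{thm}

\subsection{A generic model of the dual}

Replacing $Z$ by its product with an abelian variety with good reduction, we may assume that $\delta = \dim Z \geq 2$. The inner product identifies the character lattice of $Z$ with a lattice $L \subset W$ of rational vectors. After dividing $\ell$ by a suitable positive integer, we may assume that
\[
L \subset W_\ZZ.
\]
Let $\cB$ be the abelian part of $Z$, and let $Y$ be the dual of $Z$. Then $Y$ has skeleton $W/L$ and abelian part $\cB^\vee$. Its character lattice is $W_\ZZ$, acting through the inner product, and the inner product is a polarization form for $Y$.

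Choose $\beta \in \QQ^I$ so that no hyperplane of $W + \beta$ is contained in $\{j_e \in \ZZ\}$ for two different indices $e$. Let $\cY$ be the Mumford model of $Y$ given by $\cN(W,\ell,\beta)$. It is projective.

The vertices of $\cN(W,\ell,\beta)$ correspond to the chambers of the arrangement in $W+\beta$. On a chamber, $D(j)$ is a single point $z \in \ZZ^I$, and the vertex is $\pi(z)$. Crossing a wall changes $z$ by $\pm \mathbf 1_e$, where $\mathbf 1_e$ is a standard basis vector. So each edge has the form $\pi([z,z+\mathbf 1_e])$. We give this edge the \emph{label} $e$, and orient it from $\pi(z)$ to $\pi(z + \mathbf 1_e)$. Every $e \in I$ occurs as a label, because no coordinate vanishes on $W$.

A character $w \in W_\ZZ$ takes the value $\ell_e w_e$ on $\pi(\mathbf 1_e)$. Since the datum is primitive, an edge with label $e$ has lattice length $\ell_e$, and its primitive direction is the cocharacter $w \mapsto w_e$.

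\subsection{A complete intersection curve}

For each vertex $v$ modulo $L$, let $Y_v$ be the normalization of the corresponding component of $\cY_k$. It is a toric bundle over $\cB^\vee_k$, and hence Cohen--Macaulay. We regard a point $\xi \in \cB_k = \Pic^0(\cB_k^\vee)$ as a line bundle on $Y_v$, by pullback.

Let $H$ be ample on $\cY$. Choose an integer $\mu > 0$ such that $\mu b \in \ZZ^I$, the line bundle $H^\mu$ is very ample, and
\begin{equation}\label{eq:vanishing}
H^i(Y_v, \xi \otimes H^{-t\mu}) = 0 \quad \text{for all } v,\ \xi,\ i < \delta, \text{ and } t \geq 1.
\end{equation}
This is possible by Serre duality and Serre vanishing, since the $\xi$ form a bounded family.

Embed $\cY$ by $H^\mu$ and choose $\delta - 1$ general hyperplanes over $k$. By Bertini's theorem, their intersection misses the orbits of codimension at least 2 in $\cY_k$, and is transverse to the other orbits. Lift the hyperplanes to the valuation ring of a finite extension of $K_0$, and let $\cX \subset \cY$ be their intersection.

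\begin{lma}\label{lma:curve}
The scheme $\cX$ is a one-parameter smoothing of a connected nodal curve $X$. The dual graph $G$ is obtained from the 1-skeleton of $\cN(W,\ell,\beta)/L$ by replacing each edge with parallel copies, whose number is a positive multiple of $\mu$. A copy of an edge with label $e$ has length $\ell_e$. The pullback map $\cB_k \to \Jac(X^\nu)$ is a closed immersion.
\end{lma}

\begin{proof}
Along the open orbits, $\cY$ is smooth over $R$, and so is $\cX$. Along the orbit of an edge with label $e$, the model $\cY$ is smooth of relative dimension $\delta - 1$ over $\{xy = \varpi\}$, with $\val(\varpi) = \ell_e$. The orbit is the fiber over the node. By transversality, $\cX$ is \'etale over $\{xy = \varpi\}$ there. Thus $\cX$ is flat, with smooth generic fiber and nodal special fiber, and the nodes have the stated thickness. The number of nodes on the orbit of an edge is the degree of $H^\mu$ on a boundary divisor of some $Y_v$. This is a positive multiple of $\mu^{\delta-1}$.

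The preimage of $X$ in $Y_v$ is a smooth curve $C_v$, cut out by a regular sequence of $\delta-1$ sections of $H^\mu$. Let $\mathcal I$ be its ideal sheaf. The Koszul resolution and \eqref{eq:vanishing} give $H^i(Y_v, \mathcal I \otimes \xi) = 0$ for $i = 0,1$. Hence
\[
H^0(\cB_k^\vee,\xi) = H^0(Y_v, \xi) = H^0(C_v,\xi),
\]
and the maps $H^1(\cB^\vee_k,\cO) \to H^1(Y_v,\cO) \to H^1(C_v,\cO)$ are injective. Taking $\xi$ trivial shows that $C_v$ is connected, which gives the description of $G$. It also follows that $\cB_k \to \Jac(C_v)$ is injective on points and on tangent spaces. Since $X^\nu$ is the disjoint union of the $C_v$, this proves the last statement.
\end{proof}

The edges of $G$ inherit orientations and labels. Let $\kappa \colon E(G) \to I$ be the surjective map that takes an edge to its label. Define $\kappa^* \colon \RR^I \to \RR^{E(G)}$ and $\kappa_* \colon \RR^{E(G)} \to \RR^I$ by
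\[
(\kappa^* x)_{\epsilon} = x_{\kappa(\epsilon)} \quad \text{and} \quad (\kappa_*\gamma)_e = \sum_{\kappa(\epsilon) = e} \gamma_\epsilon.
\]
Since $\kappa$ preserves lengths, these maps are adjoint.

\begin{lma}\label{lma:kirchhoff}
The labeled graph $G$ has the following properties.
\begin{enumerate}
\item We have $\kappa^*(W) \subset H_1(G,\RR)$.
\item The restriction of $\kappa_*$ to $H_1(G,\ZZ)$ is the map $H_1(G,\ZZ) \to L$ induced by $G \to W/L$.
\item For each $w \in L$ there is $\gamma \in H_1(G,\ZZ)$ with $\kappa_*\gamma = w$, such that the nonzero coefficients of $\gamma$ on edges with the same label have the same sign.
\end{enumerate}
\end{lma}

\begin{proof}
(1) A character $w \in W_\ZZ$ gives a rational section of an algebraically trivial line bundle on $Y_v$, whose divisor is supported on the boundary. Its order is $w_e$ along the divisor of an outgoing edge with label $e$, and $-w_e$ along that of an incoming one. The restriction to $C_v$ has degree zero. This says that $\partial(\kappa^* w)$ vanishes at $v$.

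(2) A closed path in $G$ with class $w \in L$ lifts to a sequence of adjacent chambers, leading from some chamber to its translate by $w$. Along this sequence the vector $z$ changes by $w$ in total, and by $\pm\mathbf 1_e$ at each edge with label $e$.

(3) Take the sequence of chambers met by a general line segment from $j$ to $j + w$ in $W + \beta$, and lift it to a closed path in $G$. The coordinate $j_e$ is monotone along the segment, so all walls with label $e$ are crossed in the same direction.
\end{proof}

\subsection{The embedding}

We write $\pi_G$ and $P_G(\cdot)$ for the projection and the cells of
\[
\cN_G = \cN(H_1(G,\RR), \kappa^*\ell, \kappa^* b).
\]
The edges of $G$ come in parallel families of size divisible by $\mu$, and $\mu b$ is integral. So $\kappa^* b$ has integral boundary. By Corollary~\ref{cor:canonical}, the Mumford model of $J = \Pic^0(\cX_K)$ given by $\cN_G$ is $\overline J^{\can}_\cX$.

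\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The inclusion $\cX_K \subset Y$ induces a homomorphism $J \to Y$. Let $f \colon Z \to J$ be its dual. We first compute the maps induced by $f$, and then check the conditions of Proposition~\ref{prop:morphisms}.

By the description of the reduction map, the skeleton of $\cX_K^\an$ maps to $W/L$ by taking each vertex and edge of $G$ to the corresponding vertex and edge of $\cN(W,\ell,\beta)/L$. The Abel--Jacobi map identifies the first homology of this skeleton with the period lattice of $J$ \cite{BakerRabinoff15}. So $J \to Y$ induces $\kappa_*$ on period lattices, by Lemma~\ref{lma:kirchhoff}(2). Dually, $f$ induces $\kappa_*$ on character lattices. By Lemma~\ref{lma:kirchhoff}(1) and adjointness, its tropicalization is
\[
\kappa^* \colon W \to H_1(G,\RR),
\]
which is injective. On the special fibers of the abelian parts, $J \to Y$ is induced by the maps $C_v \to \cB_k^\vee$. So $f$ induces, up to sign, the pullback map $\cB_k \to \Jac(X^\nu)$. By Lemma~\ref{lma:curve}, condition (a) holds. In particular, $f$ is finite.

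Next we show that $\cN(W,\ell,b)$ is the slice of $\cN_G$. By Lemma~\ref{lma:kirchhoff}(2), $\kappa_*$ takes $H_1(G,\RR)$ into $W$, so $\kappa^*$ takes $W^\perp$ into $H_1(G,\RR)^\perp$. Together with Lemma~\ref{lma:kirchhoff}(1), this gives
\begin{equation}\label{eq:commute}
\pi_G \circ \kappa^* = \kappa^* \circ \pi.
\end{equation}
Let $u \in W$, and write $u = \pi(x)$ with $x \in D(j_0)$ and $j_0 \in W + b$. Then $\kappa^* x \in D(\kappa^* j_0)$ and $\pi_G(\kappa^* x) = \kappa^* u$. For any $j \in W + b$, two applications of Lemma~\ref{lma:monotone} give
\[
\kappa^* u \in P_G(\kappa^* j) \iff \kappa^* x \in D(\kappa^* j) \iff x \in D(j) \iff u \in P(j).
\]
So the preimage of $P_G(\kappa^* j)$ is $P(j)$, as required.

For condition (b), let $w \in L$ be a character of $Z$, and choose $\gamma$ as in Lemma~\ref{lma:kirchhoff}(3). By the condition on signs, the minimum of $\langle \gamma, \cdot \rangle$ on the cube $D(\kappa^* j)$ is attained at a point whose coordinates depend only on the labels. That is, it is attained on $\kappa^* D(j)$. Since $\gamma$ is a cycle, $\langle \gamma, \cdot\rangle$ factors through $\pi_G$. By \eqref{eq:commute}, its minimum on $P_G(\kappa^* j)$ is attained on $\kappa^* P(j)$.

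For condition (c), note that $\kappa^*$ takes $D(j)^\circ$ into $D(\kappa^* j)^\circ$, and hence $P(j)^\circ$ into $P_G(\kappa^* j)^\circ$. So the open cells of $\cN_G$ that meet $\kappa^*(W)$ are those of the form $P_G(\kappa^* j)^\circ$. Suppose
\[
P_G(\kappa^* j) + \gamma = P_G(\kappa^* j') \quad \text{with } \gamma \in H_1(G,\ZZ).
\]
By Lemma~\ref{lma:monotone}, $D(\kappa^* j) + \gamma = D(\kappa^* j')$. Comparing left endpoints gives $\gamma = \kappa^* z$, where $z = \lceil j' \rceil - \lceil j \rceil \in \ZZ^I$. By \eqref{eq:commute}, $\kappa^*\pi(z) = \pi_G(\gamma) = \kappa^* z$. Thus $z = \pi(z)$ lies in $W_\ZZ$, which is the period lattice of $Z$.
\end{proof}

\section{Embeddings in compactified Jacobians}\label{sec:embeddings}

In this last section we turn presentations into morphisms, and prove the results of the introduction.

\subsection{From presentations to embeddings}

\begin{thm}\label{thm:criterion}
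Let $\cA$ be the Mumford model of $A$ given by a decomposition $\Delta$. The following are equivalent:
\begin{enumerate}
\item $\cA$ has a finite morphism to a canonical compactified Jacobian,
\item $\cA$ has a finite morphism to some compactified Jacobian $\overline J_\cX(\phi)$,
\item $(\Delta,\Lambda,Q)$ has a presentation for some polarization form $Q$ of $A$.
\end{enumerate}
If the presentation in (3) is faithful, then the morphism in (1) can be chosen to be a closed immersion that takes distinct orbits into distinct orbits.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Theorem~\ref{thm:CPS} and Proposition~\ref{prop:morphisms}, $\Delta$ is a slice of some $\cN(H_1(G,\RR),\ell,b)$, and the inner product pulls back to a polarization form. The coordinate of a bridge vanishes on $H_1(G,\RR)$, and can be deleted without changing the decomposition. Every other edge lies on a simple cycle, so the resulting datum is primitive. This proves (3).

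Assume (3). We construct an abelian variety $Z$ to which Theorem~\ref{thm:curves} applies. Identify $N_\RR$ with its image under $\iota$, and let $V'$ be its orthogonal complement in $W$. Choose an orthogonal basis of $V'$ contained in $W_\ZZ$, and let $\Lambda'$ be its span over $\ZZ$.

We first choose a character lattice for $V'$. Let $\sigma = F^{-1}(P)$ be a maximal cell of $\Delta$, and let $v$ be a vertex of $\sigma$. The characters in $M$ whose minimum on $\sigma$ is attained at $v$ form a finitely generated monoid. By Farkas' lemma, each generator extends to a rational linear form on $W$ whose minimum on $P$ is attained at $F(v)$. Choose such extensions for the finitely many pairs $(\sigma,v)$ modulo $\Lambda$. Let $s$ be a positive integer such that their restrictions to $V'$ all lie in
\[
M' = \tfrac1s \operatorname{Hom}(\Lambda',\ZZ).
\]

Let $T'$ be the torus with character lattice $M'$. Using the chosen basis of $\Lambda'$, form a product of Tate curves $A' = T'/\Lambda'$, whose parameters are algebraic over $K_0$ and have valuation $1/s$. The inner product on $V'$ is diagonal in this basis, so it is a polarization form for $A'$. Hence the inner product on $W$ is a polarization form for $A \times A'$.

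The group $E(K) \times T'(K)$ is divisible. So the inclusion of $\Lambda \oplus \Lambda'$ in this group extends to a homomorphism from $W_\ZZ$. Its composition with $\trop$ is the inclusion of $W_\ZZ$ in $W$, because $\Lambda \oplus \Lambda'$ has finite index. Thus $W_\ZZ/(\Lambda \oplus \Lambda')$ is a finite subgroup of $(A \times A')(K)$. Let $Z$ be the quotient of $A \times A'$ by this subgroup, so that
\[
Z^\an = (E \times T')^\an / W_\ZZ.
\]
It has character lattice $M \oplus M'$ and the same abelian part as $A$, and it satisfies the hypotheses of Theorem~\ref{thm:curves}. Let $\cZ$ be its Mumford model for $\cN(W,\ell,b)$.

Compose the homomorphism $A \to Z$ with translation by a point whose tropicalization is $F(0)$. The result is a finite morphism with tropicalization $F$. By Proposition~\ref{prop:morphisms}, it extends to a finite morphism $\cA \to \cZ$. Condition (a) of that proposition is clear. Condition (b) holds by the choice of $M'$, since every $m \in M$ attains its minimum on $\sigma$ at a vertex, and so is a sum of the generators for that vertex. If the presentation is faithful then condition (c) holds as well. Composing with the closed immersion of Theorem~\ref{thm:curves} proves (1) and the last statement.
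\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large} and Corollary~\ref{cor:modular}]
Since $\cA$ is projective, $\Delta$ is regular with respect to a polarization form $Q$. The cover $\cA_n$ is the Mumford model of $E^\an/n\Lambda$ given by $\Delta$. By Proposition~\ref{prop:morphisms}, $\cA^{(n)}$ is the Mumford model of $A$ given by $\frac1n\Delta$. Multiplication by $n$ identifies $(\frac1n\Delta, \Lambda, n^2Q)$ with $(\Delta,n\Lambda,Q)$. By Theorem~\ref{thm:slices}, both have faithful presentations for large $n$, and Theorem~\ref{thm:criterion} gives the closed immersions. These take distinct orbits into distinct orbits, and the orbits of a compactified Jacobian correspond to the polystable types. This proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Theorem~\ref{thm:large}. For the second, let $F$ be the tropicalization of the inclusion of the translated abelian subvariety. By Theorem~\ref{thm:CPS} and Proposition~\ref{prop:morphisms}, the slice of the Namikawa decomposition along $F$ gives a projective Mumford model, which is the normalization of the closure.
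\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tropical}]
Let $\Delta$ be regular with respect to $Q$. After passing to a sublattice of finite index, we may assume that $\Lambda$ has a $Q$-orthogonal basis. Then $\Delta$ gives a projective Mumford model of a product of Tate curves. By Theorem~\ref{thm:large} and Proposition~\ref{prop:morphisms}, $\Delta$ is a slice of the decomposition of a canonical compactified Jacobian. The latter is a translate of the Voronoi decomposition of $H_1(G,\ZZ)$, by \S\ref{sec:jacobians} and Remark~\ref{rmk:unimodular}.
\end{proof}

\subsection{Example: Principal polarizations and zonotopes}

We use the following theorem of Erdahl, together with the description of lattice dicings by Erdahl and Ryshkov \cite{Erdahl99, ErdahlRyshkov94}. If the Voronoi cell of $(\Lambda,Q)$ is a zonotope, then there are surjective linear forms $a_e \colon \Lambda \to \ZZ$ and positive numbers $\ell_e$ such that
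\[
Q = \sum_{e \in I} \ell_e a_e^2,
\]
and such that the vertices of the arrangement $\{a_e \in \ZZ\}$ are exactly the points of $\Lambda$. When $Q$ is rational, we may take the $\ell_e$ rational, since they solve a rational linear system.

\begin{proof}[Proof of Theorem~\ref{thm:voronoi}]
Assume (3), and let $W$ be the image of $\iota = (a_e)_{e \in I}$. Then $W$ is unimodular and $W_\ZZ = \iota(\Lambda)$. By Remark~\ref{rmk:unimodular}, a rational translate of $\iota$ identifies the Voronoi decomposition with $\cN(W,\ell,0)$. This is a faithful presentation, so (1) follows from Theorem~\ref{thm:criterion}. Clearly (1) implies (2).

Assume (2), and choose a presentation $F$ by Theorem~\ref{thm:criterion}. Let $\sigma$ be the Voronoi cell, and choose $j$ with $F(\sigma) \subset P(j)$. Let $W' = \iota(N_\RR)$, and let $\pi' \colon \RR^I \to W'$ be the orthogonal projection. Then $\pi' \circ F$ is an affine isomorphism onto $W'$, and
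\[
\sigma' = \pi'(F(\sigma)) \subset \pi'(D(j)).
\]
We may take $j$ rational. The zonotope $\pi'(D(j))$ is then a cell of $\cN(W',\ell,j)$, so its translates by $\iota(\Lambda)$ have disjoint interiors. On the other hand, the translates of $\sigma'$ by $\iota(\Lambda)$ cover $W'$. Comparing volumes shows that $\sigma' = \pi'(D(j))$. Hence $\sigma$ is a zonotope.
\end{proof}

\begin{thebibliography}{EGFS25}

\bibitem[ABH02]{ABH02}
V.~Alexeev, Ch.~Birkenhake, and K.~Hulek, \emph{Degenerations of Prym varieties}, J. Reine Angew. Math. \textbf{553} (2002), 73--116.

\bibitem[Ale04]{Alexeev04}
V.~Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1241--1265.

\bibitem[AN99]{AlexeevNakamura99}
V.~Alexeev and I.~Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. \textbf{51} (1999), 399--420.

\bibitem[BL91]{BoschLutkebohmert91}
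S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem[BR15]{BakerRabinoff15}
M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. IMRN (2015), 7436--7472.

\bibitem[CPS]{CPS}
K.~Christ, S.~Payne, and J.~Shen, \emph{Compactified Jacobians as Mumford models}, arXiv:1912.03653.

\bibitem[EGFS25]{EGFS25}
P.~Engel, O.~de~Gaay~Fortman, and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[ER94]{ErdahlRyshkov94}
R.~Erdahl and S.~Ryshkov, \emph{On lattice dicing}, European J. Combin. \textbf{15} (1994), 459--481.

\bibitem[Erd99]{Erdahl99}
R.~Erdahl, \emph{Zonotopes, dicings, and Voronoi's conjecture on parallelohedra}, European J. Combin. \textbf{20} (1999), 527--549.

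\bibitem[FC90]{FaltingsChai90}
G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3), vol.~22, Springer, 1990.

\bibitem[Feh09]{Fehribach09}
J.~Fehribach, \emph{Vector-space methods and Kirchhoff graphs for reaction networks}, SIAM J. Appl. Math. \textbf{70} (2009), 543--562.

\bibitem[FK18]{FujiwaraKato18}
K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I}, EMS Monographs in Mathematics, European Mathematical Society, 2018.

\bibitem[FRSS18]{FRSS18}
T.~Foster, J.~Rabinoff, F.~Shokrieh, and A.~Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. \textbf{372} (2018), 891--914.

\bibitem[Gub10]{Gubler10}
W.~Gubler, \emph{Non-Archimedean canonical measures on abelian varieties}, Compos. Math. \textbf{146} (2010), 683--730.

\bibitem[Ish78]{Ishida78}
M.-N.~Ishida, \emph{Compactifications of a family of generalized Jacobian varieties}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 503--524.

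\bibitem[K\"un98]{Kunnemann98}
K.~K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. \textbf{95} (1998), 161--212.

\bibitem[Min60]{Minty60}
G.~Minty, \emph{Monotone networks}, Proc. Roy. Soc. London Ser. A \textbf{257} (1960), 194--212.

\bibitem[Mum72]{Mumford72}
D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. \textbf{24} (1972), 239--272.

\bibitem[MV12]{MeloViviani12}
M.~Melo and F.~Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. \textbf{354} (2012), 1521--1554.

\bibitem[OS79]{OdaSeshadri79}
T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\end{thebibliography}

\end{document}
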